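\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bd}{\mathbf d}
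\newcommand{\Ob}{\overline\Omega}

\begin{document}
\title{A Short Proof of Low-regularity Well-posedness for the\\ Full Compressible Euler Equations in a Physical Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Luo proved that the non-isentropic compressible Euler equations in a physical vacuum are locally well-posed, in the sense of Hadamard, in low-regularity weighted Sobolev spaces. We give a short proof of their theorem for the same dimensions, adiabatic indices and real regularity exponents, together with its uniqueness, stability and continuation statements.

The energy is an explicit, pointwise coercive expression in ordinary derivatives. Smooth solutions come from the classical theory of symmetric hyperbolic systems, after a small mass sink has made the free boundary spacelike. Stability is a relative energy estimate against a reflected solution.
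\end{abstract}

\tableofcontents

\section{Introduction}

An inviscid polytropic gas with density $\rho$, velocity $v$ and specific entropy $S$ obeys
\begin{equation}\label{phys}
D_t\rho+\rho\Div v=0,\qquad \rho D_tv+\nabla p=0,\qquad D_tS=0,\qquad p=\rho^{1+\beta}e^S,
\end{equation}
where $D_t=\partial_t+v\cdot\nabla$ and $\beta>0$. The gas fills a bounded open set $\Omega_t\subset\R^d$, $d\ge1$, and is surrounded by vacuum. The vacuum is \emph{physical} if the square of the sound speed is comparable to the distance to $\Gamma_t=\partial\Omega_t$. Liu and Luo \cite{LL} proved that this free boundary problem is well-posed at a regularity that allows $\Gamma_t$ to have unbounded curvature. The purpose of this paper is to prove their theorem by a much shorter argument.

\subsection{Backgrounds and Related Works}

The physical vacuum condition goes back to T.-P.~Liu \cite{Liu}. For isentropic gases in three dimensions, regular solutions were constructed in Lagrangian coordinates by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}. One-dimensional non-isentropic flows were treated in \cite{GLWX}. Luo, Xin and Zeng \cite{LXZ} used the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{DP} to prove uniqueness when $\beta\le1$ and the boundary is $C^2$; see also \cite{GJW}.

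The low-regularity Eulerian theory is due to Ifrim and Tataru \cite{IT} in the isentropic case and to Liu and Luo \cite{LL} in general. These two papers are the closest to ours. The spaces, the control parameters and the distance functional below are theirs. Their proofs have three long parts:
\begin{itemize}
\item energy estimates for good unknowns built from powers of $D_t$, which need the vorticity equation and degenerate elliptic estimates;
\item a time discretization, with a two-scale spectral regularization at each step;
\item a difference estimate for a truncated distance, with a covering argument in an adapted boundary layer.
\end{itemize}
The same general scheme has been used for relativistic gases \cite{DIT} and, recently, for compressible liquids \cite{LZ}. We replace each of the three parts.

\subsection{Reformulation of the Problem}

As in \cite{LL}, set $\alpha=1/\beta$, $q=(1+\alpha)p^{\beta/(1+\beta)}$ and $\sigma=e^{S/(1+\beta)}$. Then \eqref{phys} becomes
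\begin{equation}\label{E}
D_tq+\beta q\Div v=0,\qquad D_tv+\sigma\nabla q=0,\qquad D_t\sigma=0\qquad\text{in }\Omega_t.
\end{equation}

A \emph{state} is a triple $u=(q,v,\sigma)\in C^1(\Ob)$, where $\Omega$ is a bounded open set with $C^1$ boundary $\Gamma$, such that $q>0$ in $\Omega$, $\sigma>0$ on $\Ob$, and $q=0$, $\nabla q\ne0$ on $\Gamma$. We extend $q$ by zero. A \emph{solution} is a family of states such that $q$ is continuous on $[0,T]\times\R^d$, and $u$ is continuous and satisfies \eqref{E} in distributions on $\{q>0\}$. The control parameters are
\begin{gather*}
A=\|\nabla q\|_\infty+\|(v,\sigma)\|_{C^{1/2}}+\|1/\sigma\|_\infty,\qquad
B=1+\|\nabla u\|_\infty+[\nabla q]_*,\\
[f]_*=\sup_{x\ne y}\frac{|f(x)-f(y)|}{q(x)^{1/2}+q(y)^{1/2}+|x-y|^{1/2}}.
\end{gather*}
Two states are compared through
\[
\cD(u_1,u_2)=\int_{\Omega_1\cap\Omega_2}(q_1+q_2)^{\alpha-1}|q_1-q_2|^2+\frac{(q_1+q_2)^\alpha}{\sigma_1+\sigma_2}\big(\beta|v_1-v_2|^2+|\sigma_1-\sigma_2|^2\big)\,dx.
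\]
Since the domains vary, closeness in the Lipschitz norm needs an interpretation. We measure it by the Hausdorff distance $\bd(q_1,q_2)$ between the graphs of $(q_i,\nabla q_i)$ over $\Ob_i$. Likewise, $\bd(u_1,u_2)$ is the distance between the graphs of $(u_i,\nabla q_i)$.

\subsection{Function Spaces}

For an integer $m\ge0$, let $X^m_q$ be the space with norm
\[
\|f\|_{m,q}^2=\sum_{j\le m}\int_\Omega q^{\lambda+m}|\nabla^jf|^2\,dx.
\]
For triples, $\lambda=\alpha-1$ in the first component and $\lambda=\alpha$ in the others. For even $m$ this is the space $\mathfrak H^m_q$ of \cite{LL}. Throughout,
\[
s=2\varkappa>s_0:=2+d+\alpha,\qquad\text{that is,}\qquad \varkappa>1+\frac d2+\frac1{2\beta},
\]
and $N>s+2$ is a fixed even integer. The space $\mathfrak H^s_q$ is the interpolation space $(X^0_q,X^N_q)_{s/N,2}$. This is how it is described in \cite[Lemma 2.5]{IT} and \cite[\S6.1]{LL}, and we take it as the definition. Thus
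\[
\|f\|_{s,q}^2=\sum_{h\ge0}4^{sh}K_h(f;q)^2,\qquad K_h(f;q)=\inf_{g}\big(\|f-g\|_{0,q}+2^{-Nh}\|g\|_{N,q}\big).
\]
The subscript $s$ always refers to this norm. We omit $q$ when it is clear.

\begin{defi}[\cite{IT,LL}]\label{def:H}
$\HH^s$ is the set of states with $\|u\|_{s,q}<\infty$. A sequence $u_\nu$ converges to $u$ in $\HH^s$ if $\bd(q_\nu,q)\to0$, the functions $\sigma_\nu^{\pm1}$ are uniformly bounded, and for each $\varepsilon>0$ there are $\tilde u_\nu,\tilde u\in C_c^\infty(\R^d)$ with $\tilde u_\nu\to\tilde u$ in $C^\infty$ and
\[
\|u_\nu-\tilde u_\nu\|_{s,q_\nu}<\varepsilon,\qquad\|u-\tilde u\|_{s,q}<\varepsilon.
\]
\end{defi}

By Corollary~\ref{cor:emb}, finiteness of the norm forces $u\in C^{1+}$, so this is the state space of \cite{LL}.

\subsection{Main Results}

All four theorems below are due to Liu and Luo. The main one is Theorem~\ref{thm:lwp}.

\begin{theorem}[Enhanced Uniqueness]\label{thm:uni}
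Two solutions of \eqref{E} with the same initial state and with $A\in L^\infty_t$, $B\in L^1_t$ coincide.
\end{theorem}

\begin{theorem}[Weak Lipschitz Dependence]\label{thm:lip}
Let $u_1,u_2$ be solutions on $[0,T]$ with $A,B\le M$ and $q_i\ge c_0\dist(\cdot,\Gamma^i_t)$ in $\Omega_t^i$. If $\sup_t\bd(q_1,q_2)$ is small enough, then
\[
\sup_{0\le t\le T}\cD(u_1,u_2)(t)\le C\,\cD(u_1,u_2)(0).
\]
The threshold and $C$ depend only on $d,\beta,M,c_0,T$ and the size of the domains.
\end{theorem}

\begin{theorem}[Local Well-posedness]\label{thm:lwp}
Let $d\ge1$, $\beta>0$, and let $s>s_0$ be real. For every $u_0\in\HH^s$ there are $T>0$ and a solution $u\in C([0,T];\HH^s)$ of \eqref{E} with $u(0)=u_0$. It is unique in the class of Theorem~\ref{thm:uni}, and it depends on the data as in Theorem~\ref{thm:lip}. If $u_{0,\nu}\to u_0$ in $\HH^s$, then for large $\nu$ the solutions $u_\nu$ exist on $[0,T]$, and $u_\nu(t_\nu)\to u(t)$ in $\HH^s$ whenever $t_\nu\to t$.
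\end{theorem}

\begin{theorem}[Continuation Criterion]\label{thm:cont}
Let $u\in C([0,T);\HH^s)$ be a solution, $T<\infty$. If $B\in L^1(0,T)$ and $A+\|q\|_{C^{1+\varepsilon}(\Ob_t)}$ is bounded for some $\varepsilon>0$, then $u$ extends past $T$.
\end{theorem}

\subsection{Outline of the Arguments}

Section~\ref{sec:spaces} contains the linear tools. They come from Hardy's inequality and from Sobolev's representation formula, used at the length scale familiar from weighted approximation theory \cite{DT}.

In \S\ref{sec:uni} we extend one solution into the vacuum by reflection through boundary particles, so that $q$ becomes negative there. The negative values supply exactly the term in the relative energy that absorbs the errors of the extension. A similar term occurs in the stability theory of gaseous stars \cite{Re}.

In \S\ref{sec:energy} we show that, with $a=\alpha+m$, the density
\begin{equation}\label{e}
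e_m=q^{a-1}|\nabla^mq|^2+\frac{q^a}{a\sigma}\Big(|\nabla^mv|^2+\beta m|\nabla^{m-1}\Div v|^2\Big)+q^a|\nabla^m\sigma|^2
\end{equation}
satisfies a local conservation law up to lower order terms. The idea of raising the weight with each derivative, and of pairing gradient with divergence, comes from the Lagrangian energy of Jang and Masmoudi \cite{JM}. There, tangential and normal derivatives carry different weights, and a negative curl term has to be estimated separately. Neither happens in \eqref{e}. The lower order terms are bounded by pointwise interpolation, in the manner of \cite{MS}.

In \S\ref{sec:smooth} we add a sink $-\epsilon$ to the equation for $q$ and keep only the region $q>\epsilon^3$. Its boundary recedes faster than sound. No boundary condition is then needed, and the classical theory in $\R^d$ applies. We know of no earlier use of this approximation or of \eqref{e}.

In \S\ref{sec:rough} we pass to rough data by the method of Bona and Smith \cite{BS}, as do \cite{IT,LL}; see also \cite{ABITZ}. One bound on $K_h$ gives both existence and continuous dependence.

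No estimate from \cite{IT} or \cite{LL} is used. Besides the representation formula, we quote only the Hardy--Littlewood maximal theorem, the extension of H\"older functions from Lipschitz domains \cite[Ch.~VI]{St}, and local existence for symmetric hyperbolic systems.

\section{State Spaces}\label{sec:spaces}

\subsection{Admissible Weights}\label{sec:adm}

For use in \S\S\ref{sec:energy}--\ref{sec:smooth} we also allow \emph{raised} states, in which $q=\eta$ on $\Gamma$ and $q>\eta$ in $\Omega$ for a constant $\eta\ge0$. In that case it is $r=q-\eta$ that we extend by zero.

\begin{defi}
Let $n\in C_c^\infty(\R^d;\R^d)$ and $\Lambda\ge1$. The weight $q$ is \emph{$\Lambda$-admissible} if $\eta\le1/(2\Lambda)$ and
\[
\Omega\subset\{|x|\le\Lambda\},\qquad|\nabla q|\le\Lambda,\qquad n\cdot\nabla q\ge1/\Lambda\ \text{ at points of $\Ob$ with }q<1/\Lambda.
\]
We write $u\in\cA(\Lambda)$ if in addition $A\le\Lambda$.
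\end{defi}

Constants may depend on $d,\beta,s,\Lambda$, on finitely many derivatives of $n$, and on the order $m$ of an estimate. The letter $c$ denotes a small constant.

Every state is admissible for some $n$ and $\Lambda$. Indeed, $q\ge c_0\dist(\cdot,\Gamma)$ for some $c_0>0$. There is then $\delta>0$ such that $\nabla q(\bar x)\cdot\nabla q(x)\ge c_0^2/2$ whenever $\bar x\in\Gamma$, $x\in\Ob$ and $|x-\bar x|\le\delta$. Patch the constant vectors $\nabla q(\bar x)$ with a partition of unity at scale $\delta$. The resulting constants depend only on $c_0,\delta,A$ and the size of $\Omega$. A bound on $B$, or on a H\"older norm of $\nabla q$, bounds $\delta$ from below.

Let $\Phi_\tau$ be the flow of $n$. For $x\in\Ob$ and $\tau\ge0$ we have $q(\Phi_\tau x)\ge\min\{q(x)+\tau/\Lambda,1/\Lambda\}$. Hence $\Ob$ is forward invariant, an orbit meets $\Gamma$ at most once, and
\begin{equation}\label{flow}
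q(\Phi_\tau x)\simeq q(x)+\tau\qquad(x\in\Ob,\ 0\le\tau\le2).
\end{equation}
The same holds for $r$, which is $\Lambda$-Lipschitz on $\R^d$. Since $\Phi_\tau x=x+\tau n(x)+O(\tau^2)$, it follows that
\begin{equation}\label{cone}
x+\tau z\in\Ob,\quad q(x+\tau z)\simeq q(x)+\tau\qquad(x\in\Ob,\ 0\le\tau\le c,\ |z-n(x)|\le c).
\end{equation}
So admissible domains are uniformly Lipschitz. In particular, nearby points of $\Ob$ are joined in $\Ob$ by a path of comparable length, and $\Lip f\lesssim\|f\|_\infty+\|\nabla f\|_\infty$.

Admissibility is an open condition. If $q$ is $\Lambda$-admissible and $\bd(q,q')\le c$, then $q'$ is $(\Lambda+1)$-admissible. Moreover,
\begin{equation}\label{open}
u\in\cA(\Lambda),\quad\|\nabla u'\|_\infty\le L,\quad\bd(u,u')\le c(L)\quad\Longrightarrow\quad u'\in\cA(\Lambda+1).
\end{equation}
To bound the $C^{1/2}$ seminorm here, use $L$ for close pairs of points and $\bd$ for the other pairs.

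\subsection{Weighted Inequalities}

In this subsection $q$ is admissible and $\lambda>-1$.

\begin{lemma}\label{lem:hardy}
$C_c^\infty(\R^d)$ is dense in $X^m_q$, and $\|\nabla^jf\|_0\lesssim\|f\|_m$ for $2j\le m$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. If $m\ge1$, then $\lambda+m>0$, so \eqref{flow} gives $f\circ\Phi_\tau\to f$ in $X^m_q$ as $\tau\downarrow0$. Each $f\circ\Phi_\tau$ belongs to $H^m$ near $\Ob$ and can be mollified.

For smooth $f$ and $b>0$ we have $\int_\Omega\Div(q^bf^2n)\le0$, because $n$ points inward. As $n\cdot\nabla q\ge1/\Lambda-Cq$, this gives $\int q^{b-1}f^2\lesssim\int q^b|f|(|f|+|\nabla f|)$. By Cauchy--Schwarz,
\[
\int q^{b-1}f^2\lesssim\int q^{b+1}(f^2+|\nabla f|^2).
\]
Apply this $m-j$ times, starting from $\nabla^jf$, and use $2(m-j)\ge m$.
\end{proof}

For $x\in\Ob$ and $\mu\ge1$ put
\[
\theta=q(x)+\mu^{-2},\qquad\ell=c\mu^{-1}\theta^{1/2}.
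\]
Let $\cB$ be the ball of radius $c\ell$ centred at $x+\ell n(x)$, and let $\cC$ be the convex hull of $x$ and $\cB$. Since $\mu^{-2}\lesssim\ell\lesssim\theta$, \eqref{cone} gives
\begin{equation}\label{qcone}
q\simeq\theta\ \text{ on }\cB,\qquad q(y)\gtrsim q(x)+\theta|y-x|/\ell\ \text{ for }y\in\cC.
\end{equation}
Let $\cM$ be the Hardy--Littlewood maximal operator, acting on functions extended by zero.

\begin{lemma}\label{lem:point}
Let $0\le j<m$, $j+\lambda\ge0$, and $G=q^{(\lambda+m)/2}|\nabla^mf|$. Then
\begin{equation}\label{pt1}
q(x)^{\frac{\lambda+j}2}|\nabla^jf(x)|\lesssim q(x)^{\frac{\lambda+j}2}\ell^{-j}\fint_\cB|f|+\mu^{j-m}\cM G(x).
\end{equation}
If also $k:=2j+d+\lambda<m$, then
\begin{equation}\label{pt2}
|\nabla^jf(x)|\lesssim\ell^{-j}\fint_\cB|f|+\mu^{k-m}\|G\|_{L^2},\qquad
\ell^{-j}\fint_\cB|f|\lesssim\mu^k\|f1_\cB\|_0.
\end{equation}
\end{lemma}

\begin{proof}
The set $\cC$ is convex and contains a ball comparable to its diameter. Sobolev's representation formula \cite[Ch.~4]{BrS} therefore gives, with $z=y-x$,
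\[
|\nabla^jf(x)|\lesssim\ell^{-j}\fint_\cB|f|+\int_\cC|z|^{m-j-d}|\nabla^mf(y)|\,dy.
\]
By \eqref{qcone},
\[
q(x)^{\frac{\lambda+j}2}|z|^{m-j}q(y)^{-\frac{\lambda+m}2}\lesssim\Big(\frac{|z|^2}{q(y)}\Big)^{\frac{m-j}2}\lesssim\mu^{j-m}\Big(\frac{|z|}\ell\Big)^{\frac{m-j}2}.
\]
Summing over dyadic shells in $|z|\lesssim\ell$ yields \eqref{pt1}.

For \eqref{pt2}, use $q(y)\gtrsim\theta|z|/\ell$ and Cauchy--Schwarz. The integral over $\cC$ is then at most $C\mu^{-m}\ell^{-j-d/2}\theta^{-\lambda/2}\|G\|_{L^2}$, the condition $k<m$ ensuring convergence at $z=0$. Also $\ell^{-j}\fint_\cB|f|\lesssim\ell^{-j-d/2}\theta^{-\lambda/2}\|f1_\cB\|_0$. Finally,
\[
\ell^{-j-d/2}\theta^{-\lambda/2}\simeq\mu^{j+d/2}\theta^{-(j+\lambda+d/2)/2}\le\mu^k.\qedhere
\]
\end{proof}

Taking $\mu=1$ in \eqref{pt1} and using the maximal theorem and Lemma~\ref{lem:hardy}, we get
\begin{equation}\label{twoterm}
\|f\|_m\simeq\|f\|_0+\|q^{(\lambda+m)/2}\nabla^mf\|_{L^2}.
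\end{equation}
From \eqref{pt2}, under the same conditions on $j$ and $m$,
\begin{equation}\label{bern}
\|\nabla^jf\|_\infty\lesssim\mu^{2j+d+\lambda}\big(\|f\|_0+\mu^{-m}\|f\|_m\big).
\end{equation}

Fix $\gamma\in(0,\frac12)$ with $2\gamma<s-s_0$. For a triple $f=(f_1,f_2,f_3)$ write $\|f\|_Y=\|f\|_{C^{1+\gamma}}+\|f_1\|_{C^{3/2}}$. Note that $B\lesssim1+\|u\|_Y$.

\begin{cor}\label{cor:emb}
Let $\|f\|_s\le M$, and choose $g_h\in C_c^\infty(\R^d)$ with $\|f-g_h\|_0+2^{-Nh}\|g_h\|_N\le2K_h(f)$. Then $\|f-g_h\|_s\to0$, and on $\Ob$,
\[
\|f\|_Y+\|g_h\|_Y\lesssim M,\qquad\|f-g_h\|_{C^j}\lesssim4^{-(1+\gamma-j)h}M\quad(j=0,1).
\]
\end{cor}

\begin{proof}
The differences $\Delta_h=g_{h+1}-g_h$ satisfy $\|\Delta_h\|_0+2^{-Nh}\|\Delta_h\|_N\lesssim2^{-sh}M$. Apply \eqref{bern} with $\mu=2^h$ and $\lambda=\alpha$, which is allowed for all components because $q$ is bounded. This gives
\[
\|\nabla^j\Delta_h\|_\infty\lesssim2^{(2j-2+s_0-s)h}M\qquad(j=0,1,2).
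\]
For the first component and $j=1,2$, the choice $\lambda=\alpha-1$ gains a factor $2^{-h}$. Interpolate between $j=1$ and $j=2$, and sum the series $f=g_0+\sum\Delta_h$, noting that $\|g_0\|_N\lesssim M$.

Finally, $K_i(f-g_h)\le2K_h(f)$ for $i\le h$, and $K_i(f-g_h)\le K_i(f)+2^{1-N(i-h)}K_h(f)$ for $i>h$. Hence $\|f-g_h\|_s^2\lesssim\sum_{i\ge h}4^{si}K_i(f)^2\to0$.
\end{proof}

\subsection{Changing the Domain}

Here $\eta=0$. Fix $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$ and $\int\tau^j\psi=0$ for $1\le j<N/2$. Define
\[
\cT_hf=\int\psi(\tau)\,f\circ\Phi_{4^{-h}\tau}\,d\tau.
\]
These operators commute and do not depend on $q$. Like the regularizations in \cite{IT}, they enlarge the domain of $f$. Call two weights \emph{$h$-close} if $\|q-q'\|_\infty\le c_*4^{-h}$, where $c_*$ is a small constant.

\begin{lemma}\label{lem:T}
Let $q,q_1,q_2$ be admissible and pairwise $h$-close. Let $\chi$ be the indicator function of $\{0<q_1/2\le q_2\le2q_1\}$. Then
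\begin{gather}
\|\cT_hf\|_{N,q}\lesssim\|f\|_{N,q_1},\qquad\|\cT_hf\|_{0,q}\lesssim\|\chi f\|_{0,q_1},\label{T1}\\
\|f-\cT_hf\|_{0,q}\lesssim2^{-Nh}\|f\|_{N,q},\label{T2}\\
\|\cT_{h+1}f_2-\cT_hf_1\|_{0,q}\lesssim\|\chi(f_2-f_1)\|_{0,q_1}+2^{-Nh}\|f_1\|_{N,q_1}.\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
First, $\cS f=\int_0^2|f\circ\Phi_{4^{-h}\tau}|\,d\tau$ is bounded on $X_q^0$. By Cauchy--Schwarz and a change of variables, it suffices to show that
\[
\int_0^{\tau_0}q(\Phi_{-4^{-h}\tau}y)^\lambda\,d\tau\lesssim q(y)^\lambda,
\]
where $[0,\tau_0]$ is the part of $[0,2]$ on which the backward orbit of $y$ lies in $\Ob$. This follows from \eqref{flow} if $\lambda\ge0$ or if $q(y)\ge C4^{-h}$. Otherwise \eqref{flow} bounds the integrand by $C(4^{-h}(\tau_0-\tau))^\lambda$, so the integral is at most $C4^{-h\lambda}\lesssim q(y)^\lambda$.

Let $x\in\Omega$, $\frac14\le\tau\le2$ and $y=\Phi_{4^{-h}\tau}x$. Then $q(y)\simeq q(x)+4^{-h}$. If $c_*$ is small, then $\chi(y)=1$ and $q_1(y)\simeq q(y)$. Now \eqref{T1} follows from the chain rule and the bound on $\cS$, and it also holds for $\cT_{h+1}$.

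Taylor's formula along orbits gives $|f-\cT_hf|\lesssim2^{-Nh}\cS\big((n\cdot\nabla)^{N/2}f\big)$. So \eqref{T2} follows from Lemma~\ref{lem:hardy}. For \eqref{T3}, write
\[
\cT_{h+1}f_2-\cT_hf_1=\cT_{h+1}(f_2-f_1)+\cT_{h+1}(f_1-\cT_hf_1)-\cT_h(f_1-\cT_{h+1}f_1).\qedhere
\]
\end{proof}

\subsection{Compactness and Convergence}

\begin{lemma}\label{lem:cpt}
Consider the possibly raised states in $\cA(\Lambda)$ with $\|u\|_{C^{1+\gamma}}\le L$.
\begin{enumerate}
\item[(a)] They form a compact set for $\bd$. Uniform H\"older bounds of any order pass to limits.
\item[(b)] If a family $u(t)$ in this set satisfies $|\partial_tu|\le L'$ in the gas, and $r$ is continuous, then $\bd(u(t),u(t'))\lesssim_{L,L'}|t-t'|^{\gamma/(1+\gamma)}$.
\end{enumerate}
Consequently, a sequence of solutions of \eqref{E} in this set has a subsequence that converges to a solution, in $\bd$ and uniformly on $[0,T]$.
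\end{lemma}

\begin{proof}
(a) Extend the functions $u_\nu$ to $\R^d$ with uniform H\"older bounds. Apply the Arzel\`a--Ascoli theorem to these extensions and to the Lipschitz functions $r_\nu$. Let $\Omega$ be the set where $\lim r_\nu>0$. By \eqref{flow} for $r_\nu$, the sets $\Ob_\nu$ converge to $\Ob$. The inequalities defining $\cA(\Lambda)$ pass to the limit, and $\Gamma$ is locally a regular level set of the limit of the extensions of $q_\nu$.

(b) Let $\tau=|t-t'|$ be small, $\ell=\tau^{1/(1+\gamma)}$ and $x\in\Ob_t$. On the ball of radius $c\ell$ about $x+\ell n(x)$ we have $r(t)\gtrsim\ell\gg\tau$. So this ball stays in the gas between the two times. On it $u$ changes by $O(\tau)$. By interpolation, $\nabla u$ changes by $O(\tau/\ell+\ell^\gamma)=O(\ell^\gamma)$.

The last assertion follows from (a), (b) and Arzel\`a--Ascoli, since $u_\nu$ and $\nabla u_\nu$ converge locally uniformly in the gas.
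\end{proof}

\begin{lemma}\label{lem:conv}
A sequence $u_\nu\in\HH^s$ converges to $u\in\HH^s$ if and only if $\bd(u_\nu,u)\to0$ and
\begin{equation}\label{tails}
\lim_{H\to\infty}\sup_\nu\sum_{h\ge H}4^{sh}K_h(u_\nu;q_\nu)^2=0.
\end{equation}
In that case $\limsup\|u_\nu\|_{s,q_\nu}\le\|u\|_{s,q}$.
\end{lemma}

\begin{proof}
In either direction the weights $q_\nu$ are eventually admissible with common constants. Suppose that $u_\nu\to u$. By Corollary~\ref{cor:emb}, $u_\nu-\tilde u_\nu$ and $u-\tilde u$ are $O(\varepsilon)$ in $C^1$, so $\bd(u_\nu,u)\to0$. Also $K_h(u_\nu)\le K_h(u_\nu-\tilde u_\nu)+C_\varepsilon2^{-Nh}$, which gives \eqref{tails}.

Conversely, let $g,\tilde u\in C_c^\infty$. We have $\int_{0<q_\nu<\delta}q_\nu^\lambda\lesssim\delta^{1+\lambda}$ uniformly in $\nu$. Hence $\bd(u_\nu,u)\to0$ implies
\[
\|u_\nu-\tilde u-g\|_{0,q_\nu}\to\|u-\tilde u-g\|_{0,q},\qquad\|g\|_{N,q_\nu}\to\|g\|_{N,q}.
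\]
So $\limsup_\nu K_h(u_\nu-\tilde u;q_\nu)\le K_h(u-\tilde u;q)$ for each $h$. By \eqref{tails},
\[
\limsup\|u_\nu-\tilde u\|_{s,q_\nu}\le\|u-\tilde u\|_{s,q}.
\]
The choice $\tilde u=0$ gives the last claim. To verify Definition~\ref{def:H}, choose $\tilde u$ close to $u$ and put $\tilde u_\nu=\tilde u$ for large $\nu$. The remaining indices are handled by density.
\end{proof}

\section{Uniqueness of Classical Solutions}\label{sec:uni}

In this section all solutions have $A\in L^\infty_t$ and $B\in L^1_t$. Along a particle path, $q$ is multiplied by $\exp(-\beta\int\Div v)$. So no path enters or leaves the gas, and the particle flow $X_t$ maps $\Omega_0$ onto $\Omega_t$.

\subsection{Reflection into the Vacuum}

\begin{lemma}\label{lem:ext}
Let $u$ be a solution with $u(0)\in\cA(\Lambda)$, $A\le\Lambda$ and $\int_0^TB\le\delta$, where $\delta$ is a small constant. Then $u$ has a continuous extension $(Q,V,\Sigma)$ to $[0,T]\times U$, where $U$ contains the $c$-neighbourhood of every $\Omega_t$, such that
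\[
|\nabla Q|+\|(V,\Sigma)\|_{C^{1/2}}\lesssim1,\qquad|\nabla V|+|\nabla\Sigma|\lesssim B.
\]
With $\tilde D=\partial_t+V\cdot\nabla$, we have almost everywhere outside $\Omega_t$
\begin{equation}\label{resid}
Q\le0,\qquad\tilde D\Sigma=0,\qquad|\tilde DQ|\lesssim B|Q|,\qquad|\tilde DV+\Sigma\nabla Q|\lesssim B|Q|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The map $X_t-\mathrm{id}$ and its gradient are $O(\delta)$, so it is Lipschitz on $\Ob_0$ with constant $O(\delta)$. Let $O=\Phi_{-c}(\Omega_0)$. For $z\in O\setminus\Omega_0$, let $\bar z$ be the point where the orbit of $z$ meets $\Gamma_0$, and put $z^*=2\bar z-z$. By transversality, $z\mapsto\bar z$ is Lipschitz. By \eqref{cone}, $z^*\in\Ob_0$ and $|z^*-\bar z|\lesssim q_0(z^*)$.

Extend the particle flow by
\[
X_t(z)=2X_t(\bar z)-X_t(z^*).
\]
Then $X_t-\mathrm{id}$ has size and Lipschitz constant $O(\delta)$ on $O$. So $X_t$ is bi-Lipschitz, and its image contains $U=\Phi_{-c/2}(\Omega_0)$.

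For an exterior point $x=X_t(z)$, write $\bar x=X_t(\bar z)\in\Gamma_t$ and $x^*=X_t(z^*)=2\bar x-x$. Define
\[
Q(x)=-q(x^*),\qquad V(x)=2v(\bar x)-v(x^*),\qquad\Sigma(x)=\sigma(x^*).
\]
The points $\bar x$ and $x^*$ are Lipschitz functions of $x$, and both equal $x$ on $\Gamma_t$. This gives the stated bounds. Since $V$ is the velocity of the extended flow, $\tilde D$ is the time derivative at fixed $z$. Therefore
\[
\tilde D\Sigma=0,\qquad\tilde DQ=-\beta Q\Div v(x^*),\qquad\tilde DV=(\sigma\nabla q)(x^*)-2(\sigma\nabla q)(\bar x).
\]
Differentiating $q(\bar x)=0$ gives $(\nabla_x\bar x)^T\nabla q(\bar x)=0$, and so
\[
\nabla Q-\nabla q(x^*)=-2(\nabla_x\bar x)^T\big(\nabla q(x^*)-\nabla q(\bar x)\big).
\]
It follows that
\[
|\tilde DV+\Sigma\nabla Q|\lesssim|\nabla q(x^*)-\nabla q(\bar x)|+|\sigma(x^*)-\sigma(\bar x)|.
\]
Finally, $|x^*-\bar x|\lesssim q_0(z^*)\simeq q(x^*)=|Q|$. So the right side is $O(B|Q|^{1/2})$, by the definitions of $[\nabla q]_*$ and $A$.
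\end{proof}

\subsection{Energy Estimates}

Let $(Q,V,\Sigma)$ be this extension of a solution $u_2$, and let $B=B[u_2]$. Let $u_1=(q,v,\sigma)$ be another solution with $A\le\Lambda$ and $\Omega^1_t\subset U$. Put $w=v-V$, $\zeta=\sigma-\Sigma$ and $\Pi(y)=y_+^{1+\alpha}/(1+\alpha)$. The relative energy is
\[
\cE=\int_U\frac{q^\alpha}2\Big(\frac{|w|^2}\sigma+\zeta^2\Big)+\Psi\,dx,\qquad\Psi=\alpha\Pi(q)-q^\alpha Q+\Pi(Q).
\]
The function $\Psi$ is homogeneous of degree $1+\alpha$. For $Q\ge0$ it vanishes only at $q=Q$, and there to exactly second order. Thus
\begin{equation}\label{Psi}
\Psi\simeq(q+Q)^{\alpha-1}(q-Q)^2\quad(Q\ge0),\qquad\Psi=\alpha\Pi(q)+q^\alpha|Q|\quad(Q\le0).
\end{equation}
In both cases $\Psi\gtrsim|q_1-q_2|^{2+\alpha}$. Since $q_1-q_2$ is Lipschitz on $\R^d$,
\begin{equation}\label{sup}
\|q_1-q_2\|_\infty^{s_0}\lesssim\cE.
\end{equation}

\begin{prop}\label{prop:rel}
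We have $\frac d{dt}\cE\lesssim B\cE$.
\end{prop}

\begin{proof}
Let $R=\tilde DQ+\beta Q\Div V$ and $R'=\tilde DV+\Sigma\nabla Q$. Both vanish where $Q>0$. The measure $q^\alpha dx$ is transported by $v$, and $D_t=\tilde D+w\cdot\nabla$. Also $\frac d{dt}\int\Pi(q_i)=-\beta\int\Pi(q_i)\Div v_i$ for $i=1,2$. Hence
\begin{align*}
\frac d{dt}\int\frac{q^\alpha|w|^2}{2\sigma}&=\int q^\alpha w\cdot\nabla(Q-q)-\int\frac{q^\alpha}\sigma\,w\cdot(\zeta\nabla Q+w\cdot\nabla V+R'),\\
\frac d{dt}\int\frac{q^\alpha\zeta^2}2&=-\int q^\alpha\zeta\,w\cdot\nabla\Sigma,\\
\frac d{dt}\int\Psi&=\int q^\alpha(v\cdot\nabla q-w\cdot\nabla Q-R)+\beta\int\big(q^\alpha Q-\Pi(Q)\big)\Div V.
\end{align*}
Add these, and use $\int q^\alpha(v-w)\cdot\nabla q=-\int\Pi(q)\Div V$. We obtain
\[
\frac{d\cE}{dt}=-\int\beta\Psi\Div V+q^\alpha\Big[R+\zeta\,w\cdot\nabla\Sigma+\frac w\sigma\cdot(\zeta\nabla Q+w\cdot\nabla V+R')\Big]dx.
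\]
By \eqref{resid} and \eqref{Psi}, $q^\alpha(|R|+|w||R'|)\lesssim B(\Psi+q^\alpha|w|^2)$. The other terms are bounded directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
The set of times at which the solutions agree is closed. At such a time the common state is admissible and $\cE=0$. For a short time afterwards, Lemma~\ref{lem:ext} applies and $\Omega^1_t\subset U$. Gr\"onwall's inequality gives $\cE=0$ there, so the solutions still agree.
\end{proof}

\begin{remark}
At the initial time we used only \eqref{flow} and \eqref{cone}. These hold, for a suitable $n$, whenever $\Omega_0$ is a Lipschitz domain and $q_0\simeq\dist(\cdot,\Gamma_0)$. So the initial data in Theorem~\ref{thm:uni} may be merely Lipschitz.
\end{remark}

\subsection{Difference Functionals}

\begin{lemma}\label{lem:layer}
Let $u_1,u_2\in\cA(\Lambda)$ and $\|q_1-q_2\|_\infty\le c$. For a large constant $C$, let $\cD^\flat$ be the part of the integral $\cD$ over $\cG=\{0<q_1/C\le q_2\le Cq_1\}$. Then $\cD\simeq\cD^\flat\simeq\cE$, for any extension of $u_2$ with the bounds of Lemma~\ref{lem:ext}. In particular,
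\begin{equation}\label{Dnorm}
\|\chi(u_1-u_2)\|_{0,q_1}^2\lesssim\cD\lesssim\|(u_1-u_2)1_{\Omega_2}\|_{0,q_1}^2,
\end{equation}
with $\chi$ as in Lemma~\ref{lem:T}.
\end{lemma}

\begin{proof}
On $\cG$ the integrands of $\cD$ and $\cE$ are comparable, by \eqref{Psi}. Off $\cG$ we have $q_1+q_2\le3\|q_1-q_2\|_\infty$. So the rest of $\Omega_1\cup\Omega_2$ lies in the chart $(\bar x,\tau)\mapsto\Phi_\tau\bar x$, with $\bar x\in\Gamma_2$ and $|\tau|$ small. Its Jacobian is comparable to $1$, so we may argue on one orbit.

On an orbit, $q_2\simeq\tau_+$ and $q_1\simeq(\tau-\tau_1)_+$ for some $\tau_1$ with $|\tau_1|\lesssim\|q_1-q_2\|_\infty$. Let $\ell=|\tau_1|$ and $\tau_*=\max\{0,\tau_1\}$. At $\tau_*$ one of $q_1,q_2$ vanishes and the other is comparable to $\ell$. Both are Lipschitz, so
\[
q_1\simeq q_2\simeq|q_1-q_2|\simeq\ell\quad\text{on }J=[\tau_*+c\ell,\tau_*+2c\ell].
\]
Moreover $q_1\simeq q_2$ for all $\tau\ge\tau_*+c\ell$. Choose $C$ so that these points lie in $\cG$.

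There remains the interval $[\tau_*-\ell,\tau_*+c\ell]$. On its union with $J$ we have $q_1,|Q|\lesssim\ell$, and $w,\zeta$ oscillate by $O(\ell^{1/2})$ where they are defined. So the integrands of $\cD$ and $\cE$ on this interval are at most a constant times
\[
\ell^{1+\alpha}+\ell^\alpha\inf_J(|w|^2+\zeta^2).
\]
This is bounded by a constant times the integrand of $\cD^\flat$ at any point of $J$, and the two intervals have comparable lengths.
\end{proof}

\begin{prop}\label{prop:diff}
Suppose that two solutions lie in $\cA(\Lambda)$ at each time, for a common field $n$, and that $\|q_1-q_2\|_\infty\le c$. The field may depend on $t$ if its bounds are uniform. Then
\[
\|q_1-q_2\|_\infty^{s_0}(t)\lesssim\cD(t)\lesssim\exp\Big(C\int_0^tB[u_2]\Big)\cD(0).
\]
\end{prop}

\begin{proof}
Split $[0,t]$ into intervals on which $\int B[u_2]\le\delta$. On each, apply Lemma~\ref{lem:ext}, Proposition~\ref{prop:rel} and Lemma~\ref{lem:layer}. The first inequality is \eqref{sup}.
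\end{proof}

Theorem~\ref{thm:lip} follows. At each time, the field constructed in \S\ref{sec:adm} for $q_2$ also serves for $q_1$, and $\|q_1-q_2\|_\infty\lesssim\bd(q_1,q_2)$.

\section{A Priori Estimates}\label{sec:energy}

For $\epsilon\ge0$ consider raised states with $\eta=\epsilon^3$ that solve
\begin{equation}\label{Eeps}
D_tq+\beta q\Div v=-\epsilon,\qquad D_tv+\sigma\nabla q=0,\qquad D_t\sigma=0\qquad\text{in }\Omega_t=\{q>\epsilon^3\}.
\end{equation}
For $\epsilon=0$ this is \eqref{E}. Let $E_m=\int_{\Omega_t}e_m\,dx$, with $e_m$ given by \eqref{e}.

\begin{prop}\label{prop:energy}
Let $m\ge2$. Let $u$ be a solution of \eqref{Eeps} in $\cA(\Lambda)$ that is smooth up to the boundary. Assume $\epsilon\le c$ and $\epsilon B\le1$. Then
\[
1+E_m\simeq\|u\|_m^2,\qquad\frac d{dt}E_m\lesssim B(1+E_m).
\]
Consequently $\|u(t)\|_m\lesssim\exp\big(C\int_0^tB\big)\|u(0)\|_m$, uniformly in $\epsilon$.
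\end{prop}

\begin{proof}
Coercivity follows from \eqref{twoterm}, since $\|u\|_0\simeq1$ on $\cA(\Lambda)$.

\smallskip\noindent\emph{Step 1: The top order terms form a divergence.}
Let $I$ run over ordered $(m-1)$-tuples of indices, and sum over $I$ in every quadratic expression. Put
\[
P_i=\partial_i\partial_Iq,\qquad W_{ij}=\partial_i\partial_Iv_j,\qquad\text{so that}\quad\partial_jW_{ij}=\partial_i\tr W.
\]
Apply $\partial_i\partial_I$ to \eqref{Eeps}. In the first equation, $m$ terms have exactly one derivative on the factor $q$ of $q\Div v$. They contribute equally after contraction with the symmetric tensor $\nabla^mq$. Thus
\begin{align*}
P_iD_tP_i&=-P_i\big(W_{ij}\partial_jq+\beta q\,\partial_i\tr W+\beta m\,\partial_iq\tr W\big)+P_if_i,\\
D_tW_{ij}&=-\sigma\partial_jP_i+g_{ij},\qquad D_t\nabla^m\sigma=g',
\end{align*}
where
\begin{equation}\label{rem}
|f|\lesssim\sum_{\substack{i+j=m+1\\ i\ge1,\ j\ge2}}|\nabla^iv||\nabla^jq|,\qquad
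|g|+|g'|\lesssim\sum_{\substack{i+j=m+1\\ i,j\ge1}}|\nabla^i(v,\sigma)||\nabla^ju|.
\end{equation}
The terms written out contribute to $D_te_m$ the amount
\begin{multline*}
-2q^{a-1}P_i\big(W_{ij}\partial_jq+\beta m\,\partial_iq\tr W\big)-2\beta q^aP_i\partial_i\tr W\\
-\frac{2q^a}a\big(W_{ij}\partial_jP_i+\beta m\tr W\Div P\big).
\end{multline*}
Because $1+\beta m=\beta a$, this is exactly $-\Div F$, where
\[
F_j=\frac{2q^a}a\big(W_{ij}P_i+\beta m\,(\tr W)P_j\big).
\]
The weights satisfy $D_tq^b\le CBq^b$ for $b>0$, since the sink has a favourable sign. Therefore
\begin{equation}\label{local}
\partial_te_m+\Div(e_mv+F)\le CBe_m+Ce_m^{1/2}\big(q^{\frac{a-1}2}|f|+q^{\frac a2}|g|+q^{\frac a2}|g'|\big).
\end{equation}

\smallskip\noindent\emph{Step 2: The boundary term.}
By Cauchy--Schwarz and $1+\beta m=\beta a$, we have $|F|\le(\beta\sigma q)^{1/2}e_m$. The factor here is the sound speed. The boundary has outer normal $-\nabla q/|\nabla q|$ and normal velocity $\partial_tq/|\nabla q|$. So integration of \eqref{local} contributes to $dE_m/dt$ the boundary term
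\[
\int_{\Gamma_t}\frac{e_mD_tq+F\cdot\nabla q}{|\nabla q|}\le\int_{\Gamma_t}\frac{e_m}{|\nabla q|}\big(-\epsilon+CB\epsilon^3+C\epsilon^{3/2}\big)\le0.
\]

\smallskip\noindent\emph{Step 3: The remainders.}
Put
\[
\omega=q^{\frac{\alpha+1}2},\qquad Z_j=q^{\frac{\alpha-1+j}2}|\nabla^jq|+q^{\frac{\alpha+j}2}|\nabla^j(v,\sigma)|.
\]
Then $Z_m^2\simeq e_m$. With their weights in \eqref{local}, the terms of \eqref{rem} having $i=1$ or $j=1$ are $O(BZ_m)$. The others are $O(Z_iZ_j/\omega)$, with $2\le i,j<m$. It suffices to prove that, for these indices,
\begin{equation}\label{prod}
Z_iZ_j\lesssim B\,\omega\,(\omega+\cM Z_m).
\end{equation}
Indeed, the maximal theorem then gives $\|Z_iZ_j/\omega\|_{L^2}\lesssim B(1+E_m)^{1/2}$.

Fix $x$ and $2\le j<m$. In \eqref{pt1} we may subtract an affine function from $f$. On $\cB$, the functions $v,\sigma$ are within $CB\ell$ of constants, and $q$ is within $CB\theta^{1/2}\ell$ of an affine function. Since $q(x)\le\theta$ and $\theta^{1/2}/\ell\simeq\mu$, we get
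\begin{equation}\label{Zj}
Z_j\lesssim\mu^{j-1}B\omega+\mu^{j-m}\cM Z_m\qquad\text{for all }\mu\ge1.
\end{equation}
Taking $\mu=1$ and subtracting nothing gives also $Z_j\lesssim\omega+\cM Z_m$.

If $\cM Z_m\le B\omega$ at $x$, then \eqref{Zj} with $\mu=1$ gives $Z_i\lesssim B\omega$, and \eqref{prod} follows. Otherwise choose $\mu$ with $\mu^{m-1}=\cM Z_m/(B\omega)$. Then \eqref{Zj} gives $Z_iZ_j\lesssim\mu^{m-1}B^2\omega^2=B\omega\,\cM Z_m$.
\end{proof}

\begin{remark}
For $\epsilon=0$, time reversal bounds $|dE_m/dt|$. With $m=2k$ this is the scale-invariant a priori estimate of \cite{LL} for smooth solutions.
\end{remark}

\section{Existence of High-regularity Solutions}\label{sec:smooth}

We use the following classical theorem \cite{Ka}, \cite[Ch.~2]{Ma}. Consider a system
\[
A_0(u)\partial_tu+\sum_jA_j(u)\partial_ju=b(u)\qquad\text{in }\R^d,
\]
whose coefficients are smooth on an open set of values, with $A_0,A_j$ symmetric and $A_0>0$. Suppose that the data are smooth, take values in a compact subset of this set, and equal a constant $\bar u$ with $b(\bar u)=0$ outside a ball. Then there is a smooth solution for a short time, with $u-\bar u$ continuous in time in every $H^k$.

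\begin{prop}\label{prop:smooth}
Let $u_0\in\cA(\Lambda)$ be smooth on $\Ob_0$, with $\|u_0\|_N\le L$. Then \eqref{E} has a solution with data $u_0$ that is smooth up to the boundary, on an interval $[0,T]$ depending only on $n,\Lambda,L$.
\end{prop}

\begin{proof}
\emph{Step 1: Short-time solvability of \eqref{Eeps} for $\epsilon>0$.}
Take a smooth raised state with $\eta=\epsilon^3$. Extend it smoothly to $\R^d$ so that $\sigma>0$, $\eta/2\le q<\eta$ outside $\Ob$, and $u=(\eta/2,0,1)$ outside a ball. Replace the sink by $-\epsilon\phi(q)$, where $\phi$ is smooth, $\phi(\eta/2)=0$, and $\phi(q)=1$ for $q\ge\eta$.

After division of the first equation by $\beta q$ and the second by $\sigma$, the system is symmetric hyperbolic. So it has a smooth solution on $\R^d$ for a short time. The level $\eta$ remains a regular value of $q$, and the restriction to $\{q>\eta\}$ solves \eqref{Eeps}.

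\smallskip\noindent\emph{Step 2: A lifespan independent of $\epsilon$.}
Start from $(q_0+\epsilon^3,v_0,\sigma_0)$ on $\Omega_0$. For small $\epsilon$ this lies in $\cA(\Lambda)$ and has $X^N$ norm at most $2L$. Take a smooth solution that cannot be prolonged within the bounds
\[
u(t)\in\cA(\Lambda+2),\qquad\|u(t)\|_N\le L',
\]
where $L'$ is a large constant multiple of $L$.

By \eqref{bern}, $\|u\|_{C^2}+B\lesssim L'$, so $\epsilon B\le1$ for small $\epsilon$. Let $T=T(n,\Lambda,L)$ be small. For $t\le T$, Proposition~\ref{prop:energy} gives $\|u(t)\|_N\le L'/2$, while Lemma~\ref{lem:cpt}(b) and \eqref{open} give $u(t)\in\cA(\Lambda+1)$. Proposition~\ref{prop:energy} also bounds every $\|u(t)\|_m$, hence every $C^k$ norm, uniformly in $\epsilon$.

Suppose that the solution ended at a time $T_*\le T$. By Lemma~\ref{lem:cpt} it would have a smooth limit at $T_*$, satisfying the improved bounds. Step~1, applied to a new extension of this limit, would prolong it. The result is smooth across $T_*$, because the equations determine the time derivatives. This is a contradiction, so the solution exists on $[0,T]$.

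\smallskip\noindent\emph{Step 3: The limit.}
By Lemma~\ref{lem:cpt}(a) and (b), a subsequence converges as $\epsilon\to0$. The limit solves \eqref{E} with data $u_0$, and it inherits all the $C^k$ bounds.
\end{proof}

In particular, a smooth solution can be continued as long as it stays in some $\cA(\Lambda)$ and $\|u\|_N$ stays bounded.

\section{Rough Solutions and Continuation Criteria}\label{sec:rough}

Let $u_0\in\cA(\Lambda)$ with $\|u_0\|_s\le M$. Constants may now depend on $M$. Put
\[
k_h=K_h(u_0;q_0),\qquad\text{so that}\qquad k_{h+1}\le k_h\le2^{-sh}M.
\]

\subsection{Regularized Data}

\begin{lemma}\label{lem:data}
For $h\ge h_0(n,\Lambda,M)$ there are smooth states $u_0^h\in\cA(\Lambda+1)$ with
\begin{gather*}
\|u_0^h\|_Y\lesssim1,\qquad\bd(u_0^h,u_0)\lesssim4^{-\gamma h},\qquad\|q_0^h-q_0\|_\infty\lesssim4^{-(1+\gamma)h},\\
\|u_0^h\|_N\lesssim2^{Nh}k_h,\qquad\cD(u_0^h,u_0^{h+1})+\cD(u_0,u_0^h)\lesssim k_h^2.
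\end{gather*}
\end{lemma}

\begin{proof}
Take $g_h$ from Corollary~\ref{cor:emb}, with $f=u_0$. On $O_h=\Phi_{-4^{-h}}(\Omega_0)$, the smooth function $\cT_hg_h$ involves only values of $g_h$ in $\Omega_0$. So it is bounded in $Y$ there. Corollary~\ref{cor:emb} and the moment conditions on $\psi$ give
\[
\|\cT_hg_h-u_0\|_{C^j(\Ob_0)}\lesssim4^{-(1+\gamma-j)h}\qquad(j=0,1).
\]
Let $\tilde q$ be the first component of $\cT_hg_h$. For large $h$, we have $n\cdot\nabla\tilde q\gtrsim1$ on the part of $O_h$ near $\Gamma_0$, and $\tilde q>0$ on the rest. On each orbit through $\Gamma_0$, therefore, $\tilde q$ has exactly one zero in $O_h$, and it lies within $O(4^{-(1+\gamma)h})$ of $\Gamma_0$.

Let $u_0^h$ be the restriction of $\cT_hg_h$ to $\{x\in O_h:\tilde q>0\}$. The first three bounds follow, and \eqref{open} gives admissibility. The weights $q_0,q_0^h,q_0^{h+1}$ are pairwise $h$-close, so \eqref{T1} gives the bound in $X^N$. By \eqref{T2} and \eqref{T3},
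\[
\|u_0-\cT_hg_h\|_{0,q_0}+\|\cT_{h+1}g_{h+1}-\cT_hg_h\|_{0,q_0^h}\lesssim k_h.
\]
The bounds on $\cD$ now follow from \eqref{Dnorm}.
\end{proof}

\subsection{Uniform Bounds and Lifespans of Regular Solutions}\label{sec:boot}

Let $u^h$ be the smooth solution with data $u_0^h$. We choose $h_0$, then a large $B_1$, then a small $T\le1/B_1$, all depending only on $n,\Lambda,M$. Fix $h_1\ge h_0$. Assume that, on a subinterval of $[0,T]$ starting at $0$,
\begin{equation}\label{boot}
u^h(t)\in\cA(\Lambda+3),\qquad B[u^h](t)\le B_1\qquad(h_0\le h\le h_1).
\end{equation}
Then $\int B[u^h]\le1$. Also $|\partial_tq^h|\lesssim B_1$, so $\|q^h-q^{h+1}\|_\infty\le c$ if $h_0$ is large and $T$ is small. Propositions~\ref{prop:energy} and~\ref{prop:diff} give
\begin{equation}\label{two}
\|u^h\|_N\lesssim2^{Nh}k_h,\qquad\cD(u^h,u^{h+1})\lesssim k_h^2,\qquad\|q^h-q^{h+1}\|_\infty\lesssim4^{-hs/s_0}.
\end{equation}
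The constants do not depend on $B_1$, $h_0$ or $h_1$. Since $s>s_0$, we can fix $h_0$ so that, for each $h\ge h_0$, the weights $q^j$ with $j\ge h$ are pairwise $h$-close.

For $h_0\le h\le H\le h_1$, write
\[
u^H-\cT_hu^h=(u^H-\cT_Hu^H)+\sum_{j=h}^{H-1}\big(\cT_{j+1}u^{j+1}-\cT_ju^j\big).
\]
By Lemma~\ref{lem:T}, \eqref{Dnorm} and \eqref{two},
\begin{equation}\label{tel}
\|u^H-\cT_hu^h\|_{0,q^H}\lesssim\sum_{j\ge h}k_j,\qquad\|\cT_hu^h\|_{N,q^H}\lesssim2^{Nh}k_h.
\end{equation}
Thus $K_h(u^H)\lesssim\sum_{j\ge h}k_j$ for $h_0\le h\le H$. For $h>H$ we have $K_h(u^H)\le2^{-Nh}\|u^H\|_N\lesssim2^{-N(h-H)}k_H$. For $h<h_0$ we have $K_h(u^H)\le\|u^H\|_0\lesssim1$. Young's inequality for sequences now gives
\[
\|u^H(t)\|_s\le M_1,
\]
with $M_1$ independent of $B_1$ and $h_1$.

By Corollary~\ref{cor:emb}, $\|u^H\|_Y\lesssim M_1$. Choose $B_1$ so large that this implies $B[u^H]\le B_1/2$. By Lemma~\ref{lem:cpt}(b) and \eqref{open}, we also have $u^H(t)\in\cA(\Lambda+2)$ if $T$ is small. This improves \eqref{boot}. By \eqref{two} and Proposition~\ref{prop:smooth}, the finitely many solutions can be continued as long as \eqref{boot} holds. Since $h_1$ was arbitrary, all $u^h$ with $h\ge h_0$ exist on $[0,T]$ and satisfy these bounds.

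\subsection{Limiting Solutions: Existence and Continuous Dependence}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
By Lemma~\ref{lem:cpt}, a subsequence of $u^H$ converges to a solution $u$ with data $u_0$. It lies in $\cA(\Lambda+2)$ and is bounded in $Y$, so Theorems~\ref{thm:uni} and~\ref{thm:lip} apply to it.

The weight $q(t)$ is $h$-close to $q^h(t)$. Apply Fatou's lemma to the first bound in \eqref{tel}, and apply \eqref{T1} to $\cT_hu^h$. This gives
\begin{equation}\label{key}
K_h\big(u(t);q(t)\big)\lesssim\sum_{j\ge h}K_j(u_0;q_0)\qquad(h\ge h_0).
\end{equation}
By Young's inequality,
\begin{equation}\label{keytail}
\sum_{h\ge H}4^{sh}K_h\big(u(t);q(t)\big)^2\lesssim\sum_{h\ge H}4^{sh}K_h(u_0;q_0)^2\qquad(H\ge h_0).
\end{equation}
In particular, $u(t)\in\HH^s$.

Now let $u_{0,\nu}\to u_0$ in $\HH^s$ and $t_\nu\to t$. By Lemma~\ref{lem:conv} and \eqref{open}, for large $\nu$ the data lie in $\cA(\Lambda+1)$ and have norm at most $M+1$. Take $T$ and $h_0$ for these parameters. The solutions $u_\nu$ then exist on $[0,T]$, with uniform bounds.

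By Lemma~\ref{lem:cpt}, every subsequence has a further subsequence converging to a solution with data $u_0$. By uniqueness, that solution is $u$. Hence $\bd(u_\nu(t_\nu),u(t))\to0$. The data satisfy \eqref{tails}, and by \eqref{keytail} so do the states $u_\nu(t_\nu)$. Lemma~\ref{lem:conv} gives $u_\nu(t_\nu)\to u(t)$ in $\HH^s$. For a constant sequence of data, this says that $u\in C([0,T];\HH^s)$.
\end{proof}

\subsection{Lifespans of Rough Solutions}

This subsection is not needed for Theorem~\ref{thm:lwp}.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The particle flow changes $q$ and lengths of curves by bounded factors. So $q\gtrsim\dist(\cdot,\Gamma_t)$ on $[0,T)$, and by \S\ref{sec:adm} the states $u(t)$ are admissible with uniform constants. Since $|\partial_tq|\lesssim B$, the proof of Lemma~\ref{lem:cpt}(b) applies to $q$, with $\tau=\int_t^{t'}B$ and with $\varepsilon$ in place of $\gamma$. It shows that $\bd(q(t),q(t'))\to0$ as $t,t'\to T$. After moving the time origin, we may assume that $u(t)\in\cA(\Lambda)$ on $[0,T)$ for a single field $n$.

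We claim that for some $\Lambda'$ and all large $h$, the solution $u^h$ exists on $[0,T)$ and
\begin{equation}\label{boot2}
q^h\text{ is $(\Lambda+2)$-admissible and $h$-close to }q,\qquad A[u^h]\le\Lambda',\qquad\int B[u^h]\,dt\le\Lambda'.
\end{equation}
Assume this on a subinterval starting at $0$, and put $\mu=2^h$. Propositions~\ref{prop:energy} and~\ref{prop:diff} give
\[
\|u^h\|_N\le C(\Lambda')\mu^{N-s},\qquad\cD(u^h,u)\le C(\Lambda')\mu^{-2s},\qquad\|q^h-q\|_\infty=o(\mu^{-2}).
\]
Here and below, $o(\cdot)$ refers to $h\to\infty$ with $\Lambda'$ fixed, and implicit constants do not depend on $\Lambda'$.

Fix $x\in\Ob^h_t$. Take the ball $\cB$ of Lemma~\ref{lem:point} for the weight $q^h$, and let $x'$ be its centre. On $\cB$ we have $q\simeq q^h$. Let $\pi$ be the Taylor polynomial of $u$ at $x'$, of degree one for $q$ and degree zero for $v,\sigma$. Apply \eqref{pt2} to $u^h-\pi$, writing $u^h-\pi=(u^h-u)+(u-\pi)$ on $\cB$. Since $s>s_0$, we get, with $B=B[u]$,
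\begin{align*}
|v^h(x)-v(x')|&\lesssim\ell^{1/2}+o(\mu^{-2}),&|\nabla v^h(x)|&\lesssim\min\{B,\ell^{-1/2}\}+o(1),\\
|\nabla q^h(x)-\nabla q(x')|&\lesssim\min\{\ell^\varepsilon,B\theta^{1/2}\}+o(\mu^{-1}),&|\nabla^2q^h(x)|&\lesssim B\mu+o(\mu).
\end{align*}
The first line also holds for $\sigma$.

These bounds have three consequences for large $h$.
\begin{itemize}
\item We have $\bd(q^h,q)=o(1)$, so $q^h$ is $(\Lambda+1)$-admissible.
\item We have $A[u^h]\lesssim1$. For the $C^{1/2}$ seminorms, use the left bound when $|x-y|\ge c(\ell(x)+\ell(y))$ and the right bound otherwise. The function $1/\sigma^h$ is transported.
\item We have $B[u^h]\lesssim B$. For $[\nabla q^h]_*$, use the left bound when the denominator in $[\,\cdot\,]_*$ is at least $\mu^{-1}$, and the right bound otherwise.
\end{itemize}
Choosing first $\Lambda'$ and then $h$ large improves \eqref{boot2}, and the claim follows.

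With \eqref{boot2} in place of \eqref{boot}, and with a larger $h_0$, the derivation of \eqref{two}, \eqref{tel} and \eqref{key} applies on $[0,T)$. So $\|u(t)\|_s$ is bounded. The lifespan found in \S\ref{sec:boot} depends only on this bound and on $n,\Lambda$. Restarting near $T$ and using uniqueness extends $u$ past $T$.
\end{proof}

\end{document}
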